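# Pseudo-Riemannian metrics with vanishing curvature invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension and signature, the local structure on a dense open set of the metrics whose scalar polynomial curvature invariants all vanish. Unless it is flat, such a metric has a weighted null filtration with intrinsic torsion of non-positive boost order. It is a polynomial lift of a filtered manifold, and finitely many boost limits make it flat. Conversely, these properties force the invariants to vanish.

Hervik, Haarr and Yamamoto derived a smaller class from an assumption on the existence of boost limits. An example in signature $(3,3)$, built on a contact manifold, shows that their class is incomplete. We also prove that, up to analytic continuation, every analytic metric not determined by its scalar invariants is such a polynomial lift.

## 1. Introduction

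Fino, Leistner and Taghavi-Chabert [8] study totally null distributions through their intrinsic torsion. The structure group is not reductive, and the module of intrinsic torsions is filtered by boost weight. When the appropriate leading components vanish, the geometry descends to a leaf space, where maximal twist becomes a contact structure. The metric is then recovered as a lift. We apply this principle to a question not considered there: which metrics escape detection by scalar curvature invariants?

A *scalar invariant* is a complete contraction of a product of the tensors $R,\nabla R,\nabla^2R,\dots$. A metric is *VSI* if all its scalar invariants vanish. Riemannian VSI metrics are flat. The main results for indefinite metrics are as follows.

- Lorentzian VSI metrics were determined in [16, 7], with an algebraic step completed in [9]. They are Kundt metrics.
- In arbitrary signature, Hervik and Coley [11] constructed examples, and Hervik [10] gave a pointwise algebraic criterion. He also proved that VSI metrics of signature $(2,2)$ are Kundt or Walker metrics.
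- Hervik, Haarr and Yamamoto [12] *assumed* that the boost given by invariant theory at a point extends to a neighbourhood, as a coordinate dilation along which the metric converges. They obtained a class containing all the known metrics that are not determined by their invariants.

Whether this class is exhaustive was left open. To our knowledge, no general structure theorem was available for VSI metrics of signature $(p,q)$ with $p,q\ge2$ and $p+q>4$. In these signatures the boost is far from unique, and it may depend on how many derivatives of curvature are considered. Our proofs apply in all signatures, but our concern is with $p,q\geq 2$. For Lorentzian metrics with non-vanishing invariants, see [6, 1].

Besides the viewpoint of [8] and the boost limits of [12], we use Kempf's idea of a shortest destabilising filtration [13], the convexity of norms along orbits [14], and Nomizu's Killing generators [15].

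## 2. Summary of results

Section 3 concerns a single point. A boost for which no curvature tensor has components of positive weight is called *essential* if it is not the leading term of a Killing generator. Corollary 3.6 shows that an essential boost exists whenever the scalar invariants fail to detect a non-zero natural tensor.

Section 4 introduces metrics *of weighted Kundt type*,
$$g=h_{ij}(u,x)\,dx^idx^j+2\vartheta^a\big(C_a{}^b\,dv_b+W_{ai}\,dx^i+H_{ab}\,\vartheta^b\big).$$
Here $(\vartheta^a)$ is a coframe adapted to a filtered manifold with coordinates $u$, and $C,W,H$ are polynomials in $v$ of prescribed weighted degrees. Freezing $u$ and retaining the terms of top degree gives a *boost limit*, which determines the scalar invariants. Proposition 4.3 derives this form from conditions on the intrinsic torsion and curvature.

The central result is Theorem 5.4. A single essential boost at a generic point forces weighted Kundt type nearby, with boost limits that have more Killing fields than $g$.

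Theorem 6.2 then states that **a metric is VSI if and only if it reduces to flat metrics by successive boost limits**. In dimension $n$, at most $n(n+1)/2$ steps are needed. Example 6.4 shows that one cannot always take $\vartheta^a=du^a$, as is done in [12]. Section 7 treats metrics with arbitrary invariants.

Our results are local and hold on dense open sets. The description of VSI metrics is recursive, and we do not list the terms of top degree in closed form.

## 3. Algebraic description

### 3.1. Notation and conventions

Let $(M,g)$ be smooth, of dimension $n$ and signature $(p,q)$. Put $r=\min(p,q)$ and $n_*=n(n+1)/2$. All tensors are covariant, and $\nabla S(w,\dots)=(\nabla_wS)(\dots)$. We set $R(w,v)=[\nabla_w,\nabla_v]-\nabla_{[w,v]}$ and $R(w,v,X,Y)=g(R(w,v)X,Y)$.

Fix $z\in M$, and write $V=T_zM$ and $G=\mathrm O(V)$. A *null frame* $e=(e_i)$ consists of vectors $e_{\pm1},\dots,e_{\pm r}$ with $g(e_a,e_{-a})=1$, and $n-2r$ vectors of square $\pm1$, all other products being zero. Let $\chi_{\pm a}$ be $\pm$ the $a$-th basis vector of $\mathbb Z^r$, and let $\chi_i=0$ for the other indices.

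The component $S(e_{i_1},\dots,e_{i_s})$ has *weight* $\chi_{i_1}+\dots+\chi_{i_s}$. We write $\operatorname{supp}S$ for the set of weights of the non-zero components.

A *weighted frame* is a pair $(e,\lambda)$ with $\lambda\in\mathbb R^r$. Put $\lambda_i=\chi_i\cdot\lambda$, and define the boost $\hat\lambda\in\mathfrak{so}(V)$ by $\hat\lambda e_i=\lambda_ie_i$. The *order* of $S$ is
$$\max\{\alpha\cdot\lambda:\alpha\in\operatorname{supp}S\},$$
with value $-\infty$ if $S=0$. It depends only on the filtration
$$F^c=\operatorname{span}\{e_i:\lambda_i\ge c\},\qquad c\in\mathbb R .$$
If $S$ has order at most $0$, then $\operatorname{gr}S$ denotes its part with $\alpha\cdot\lambda=0$. This lies in the closure of the $G$-orbit of $S$.

Let $T=(\nabla^jR(z))_{j\ge0}$, with truncations $T_{\le k}$. A *natural tensor* is a linear combination, with constant coefficients, of expressions formed from $g$ and the $\nabla^jR$ by products, contractions and permutations. Its value at $z$ is an equivariant polynomial $N(T)$.

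A weighted frame is *aligned* if every $\nabla^jR(z)$ has order at most $0$. Every natural tensor then has order at most $0$, and $\operatorname{gr}N(T)=N(\operatorname{gr}T)$.

We use three standard facts about finite collections of tensors.

**(F1)** Any two filtrations as above are defined by a common null frame. This is the Bruhat decomposition [4]. Changing the frame while keeping the filtration moves $\operatorname{gr}S$ within its $G$-orbit.

**(F2)** Every collection $S$ has order at most $0$ in some weighted frame for which the $G$-orbit of $\operatorname{gr}S$ is closed [3, 18].

**(F3)** If a $G$-orbit is closed, so is the corresponding $\mathrm O(n,\mathbb C)$-orbit [3, 18]. The closure of a complex orbit contains exactly one closed orbit, which is determined by the values of the complete contractions [17].

**Lemma 3.1.** *Let $\mathcal P$ be a set of components of tensors at $z$, regarded as functions of the frame, and let $(e^k)$ be a sequence of null frames. Suppose that each member of $\mathcal P$ vanishes at $e^k$ for all large $k$. Then, for all large $k$, every member of $\mathcal P$ vanishes at $e^k$.*

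*Proof.* The members of $\mathcal P$ are polynomials. By Hilbert's basis theorem, finitely many of them generate the same ideal as $\mathcal P$. ∎

### 3.2. Killing generators

For $A\in\mathfrak{so}(V)$, put $(A\cdot S)(X_1,\dots,X_s)=\sum_iS(\dots,AX_i,\dots)$. For $\xi=(v,A)\in V\oplus\mathfrak{so}(V)$, put
$$L_j\xi=\nabla_v\nabla^jR+A\cdot\nabla^jR .$$
The common kernel $\mathfrak k$ of the $L_j$ is the space of *Killing generators* at $z$. Let $\rho(z)=n_*-\dim\mathfrak k$. The Ricci identity gives
$$(\nabla_wL_j)(v,A)=\big(L_{j+1}(v,A)\big)(w,\dots)-L_j\big(Aw,R(w,v)\big).\tag{3.1}$$

A *minor of size* $\rho$ is a natural tensor of the form
$$(\xi_1,\dots,\xi_\rho)\longmapsto\sum_\pi\operatorname{sgn}(\pi)\,L_{j_1}\xi_{\pi(1)}\otimes\dots\otimes L_{j_\rho}\xi_{\pi(\rho)},$$
where each argument ranges over either $V$ or $\mathfrak{so}(V)\cong\Lambda^2V$. Its components are $\rho\times\rho$ minors of the linear map $(L_j)_{j\geq 0}$.

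A weighted frame grades $V\oplus\mathfrak{so}(V)$. The vector $e_i$ has degree $\lambda_i$, and an endomorphism has degree $c$ if it raises degrees by $c$.

**Definition 3.2.** An aligned frame $(e,\lambda)$ is *removable* if $\mathfrak k$ contains an element $(0,\hat\lambda)+\xi_+$, where $\xi_+$ is a sum of terms of positive degree. Otherwise it is *essential*.

**Lemma 3.3.** *In an essential frame, every minor of size $\rho(z)$ has negative order at $z$, and so do all its covariant derivatives.*

*Proof.* Let $\mathfrak k_0$ be defined like $\mathfrak k$, with $\operatorname{gr}T$ in place of $T$. Suppose that $\xi\in\mathfrak k$ has lowest component $\xi_c$, of degree $c$. The part of the equation $L_j\xi=0$ with $\alpha\cdot\lambda=-c$ says that $\xi_c\in\mathfrak k_0$.

These lowest components span a graded space of dimension $\dim\mathfrak k$. It does not contain $(0,\hat\lambda)$, because the frame is essential. But $(0,\hat\lambda)\in\mathfrak k_0$, so $\dim\mathfrak k_0>\dim\mathfrak k$. Hence all minors of size $\rho(z)$ vanish at $\operatorname{gr}T$, which means that they have negative order.

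By (3.1), each derivative of a minor is a sum of contractions of natural tensors with minors of the same size. It therefore has negative order as well. ∎

Let $\mathcal B$ be the finite set of all weights $\chi_i$ and $\chi_i-\chi_j$.

**Lemma 3.4.** *Let $(e,\lambda)$ be removable and let $S$ be a natural tensor. Every $\alpha\in\operatorname{supp}S$ can be written as*
$$\alpha=\alpha_0-\beta_1-\dots-\beta_m,\qquad m\geq 0,$$
*where $\beta_s\in\mathcal B$, $\beta_s\cdot\lambda>0$, $\alpha_0\cdot\lambda=0$, and $\alpha_0\in\operatorname{supp}\nabla^iS$ for some $i\le m$.*

*Proof.* Write $\xi_+=(v,A)$. The Leibniz rule gives
$$\hat\lambda\cdot S+\nabla_vS+A\cdot S=0 .$$
The first term multiplies a component of weight $\alpha$ by $\alpha\cdot\lambda$. Thus, if $\alpha\in\operatorname{supp}S$ and $\alpha\cdot\lambda<0$, there is $\beta\in\mathcal B$ with $\beta\cdot\lambda>0$ and
$$\alpha+\beta\in\operatorname{supp}S\cup\operatorname{supp}\nabla S.$$
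Repeat this step. The value on $\lambda$ rises each time by at least a fixed positive amount, and it never exceeds $0$. It must therefore reach $0$. ∎

### 3.3. Closed orbits

**Proposition 3.5.** *Suppose that there is no essential frame at $z$. Then there is a removable frame $(e,\lambda)$, with $\lambda\in\mathbb Z^r$, such that the orbit of $\operatorname{gr}T_{\le k}$ is closed for all large $k$.*

*Proof.* Let $E(\lambda)\subset\mathbb R^r$ be the orthogonal complement of $\{\alpha\in\mathbb Z^r:\alpha\cdot\lambda=0\}$. Choose an aligned frame $(e,\lambda)$, possibly with $\lambda=0$, for which $\dim E(\lambda)$ is maximal.

Suppose that the orbit of $\operatorname{gr}_\lambda T_{\le k}$ is non-closed for infinitely many $k$. For these $k$, let $(e^k,\lambda^k)$ be given by (F2) for $T_{\le k}$. By (F1), we may assume that $(e^k,\lambda)$ defines the same filtration as $(e,\lambda)$.

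Let $\mu^k$ be the component of $\lambda^k$ orthogonal to $E(\lambda)$. If $\mu^k=0$, then in the frame $e^k$ we have
$$\operatorname{gr}_\lambda T_{\le k}=\operatorname{gr}_\lambda\operatorname{gr}_{\lambda^k}T_{\le k}.$$
The right side lies in the closed orbit of $\operatorname{gr}_{\lambda^k}T_{\le k}$, contrary to the choice of $k$. So $\mu^k\ne0$, and after passing to a subsequence, $\mu^k/|\mu^k|\to\mu\perp E(\lambda)$.

Consider a curvature component whose weight satisfies $\alpha\cdot\lambda=0$ and $\alpha\cdot\mu>0$. It vanishes at $e^k$ for large $k$, since then $\alpha\cdot\lambda^k=\alpha\cdot\mu^k>0$. By Lemma 3.1, all such components vanish at one frame $e^k$.

The frame $(e^k,\lambda)$ is removable by hypothesis. Lemma 3.4 now shows that $(e^k,\lambda+\delta\mu)$ is aligned for all small $\delta>0$. For $\delta$ outside a countable set, an integer vector orthogonal to $\lambda+\delta\mu$ is orthogonal to both $\lambda$ and $\mu$. Then $E(\lambda+\delta\mu)\supset E(\lambda)+\mathbb R\mu$, contradicting maximality.

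Finally, Lemma 3.4 shows that a rational point of $E(\lambda)$ close to $\lambda$ gives an aligned frame with the same $\operatorname{gr}T$. Clearing denominators finishes the proof. ∎

**Corollary 3.6.** *Let $N$ be a natural tensor that vanishes identically for a metric $g'$ of dimension $n$ and any signature. Suppose that the scalar invariants of $g$ at $z$ equal those of $g'$ at some point. If $N(z)\ne0$ for $g$, then there is an essential frame at $z$.*

*Proof.* Otherwise, take the frame of Proposition 3.5, and let $T'$ be the curvature sequence of $g'$ at the given point. By (F3), for large $k$ the collection $\operatorname{gr}T_{\le k}$ lies in the closure of the complex orbit of $T'_{\le k}$. Hence $\operatorname{gr}\nabla^iN=0$ for every $i$. Lemma 3.4 gives $\operatorname{supp}N=\emptyset$, a contradiction. ∎

## 4. Metrics of weighted Kundt type

### 4.1. Lifts of filtered manifolds

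Let $d\ge1$ and $n_1,\dots,n_d>0$. Let $(\vartheta^a)$ be a coframe on an open set $U\subset\mathbb R^d$ such that
$$d\vartheta^a=\tfrac12c^a_{bc}\,\vartheta^b\wedge\vartheta^c,\qquad c^a_{bc}=0\ \text{ if }\ n_a>n_b+n_c .\tag{4.1}$$
Let $\Omega\subset\mathbb R^{n-2d}$ be open, and use coordinates $(u,x,v)$ on $U\times\Omega\times\mathbb R^d$. Assign degree $n_a$ to $v_a$ and $dv_a$, degree $-n_a$ to $\vartheta^a$, and degree $0$ to $dx^i$ and to smooth functions of $(u,x)$. The *degree* of a tensor field polynomial in $v$ is the largest total degree of its terms.

**Definition 4.1.** A metric is *of weighted Kundt type* if it is isometric to an open part of a metric that is polynomial in $v$ and has degree at most $0$. Explicitly,
$$g=h_{ij}(u,x)\,dx^idx^j+2\vartheta^a\big(C_a{}^b\,dv_b+W_{ai}\,dx^i+H_{ab}\,\vartheta^b\big),\tag{4.2}$$
where
$$\deg C_a{}^b\le n_a-n_b,\qquad\deg W_{ai}\le n_a,\qquad\deg H_{ab}\le n_a+n_b .$$

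The class of [12] is the case $\vartheta^a=du^a$. In Lorentzian signature, (4.2) is the degenerate Kundt form [5].

The matrix $C$ is block triangular, with diagonal blocks independent of $v$. Hence $\det g$ is independent of $v$, and $g^{-1}$ is polynomial in $v$. We always regard (4.2) as a metric defined for all $v\in\mathbb R^d$.

Fix $u_0\in U$, and take for $u$ the exponential coordinates at $u_0$ of the frame dual to $(\vartheta^a)$. For any $v^0\in\mathbb R^d$, put
$$\Phi_t(u,x,v)=\big(t^{n_a}u^a,\ x,\ v^0_a+t^{-n_a}v_a\big).$$

**Proposition 4.2.** *As $t\to0^+$, the metrics $\Phi_t^*g$ converge smoothly on compact sets to a metric $\hat g$ of weighted Kundt type, which is independent of $v^0$. Moreover:*

1. *$I[\hat g](u,x,v)=I[g](u_0,x,v^0)$ for every scalar invariant $I$;*
2. *a natural tensor that has negative degree for $g$ vanishes for $\hat g$.*

We call $\hat g$ the *boost limit* at $u_0$.

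*Proof.* We first recall the nilpotent approximation of a filtered manifold; compare [2]. The coframes $\vartheta^a_t=t^{-n_a}\Phi_t^*\vartheta^a$ have structure functions $t^{n_b+n_c-n_a}\Phi_t^*c^a_{bc}$. By (4.1), these converge smoothly to constants.

Also $\vartheta_t^a(\sum u^b\partial_{u^b})=u^a$. By Cartan's formula, a coframe with this property is recovered from its structure functions by a linear differential equation along rays. So $\vartheta_t^a$ converges smoothly to a left-invariant coframe $\hat\vartheta^a$ on a graded nilpotent group.

It follows that the pullback of each term of negative degree tends to zero. In a term of degree zero, the coefficient is frozen at $u_0$ and $\vartheta$ is replaced by $\hat\vartheta$. The limit retains $h$ and the diagonal blocks of $C$, so it is non-degenerate. This proves convergence and (2).

Evaluating at $(0,x,0)$ gives $I[g](u_0,x,v^0)=I[\hat g](0,x,0)$. As $u_0$ and $v^0$ are arbitrary, $I[g]$ is independent of $v$. Now (1) follows from $I[\hat g]=\lim I[g]\circ\Phi_t$. ∎

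In particular, the terms of negative degree in (4.2) do not affect any scalar invariant.

### 4.2. Intrinsic torsion

Let $e$ be a smooth null frame field and let $\lambda$ be constant. The distributions $F^c$ reduce the structure group to a parabolic subgroup, with Lie algebra $\mathfrak p$. The intrinsic torsion takes values in $V^*\otimes(\mathfrak{so}(V)/\mathfrak p)$, and its components are
$$\Gamma_{ijk}=g(\nabla_{e_i}e_j,e_k),\qquad\lambda_j+\lambda_k>0 .$$
Following [8], we filter this module by boost weight. The *order* of the intrinsic torsion is the largest value of $\lambda_i+\lambda_j+\lambda_k$ on its non-zero components. It is at most $0$ if and only if
$$\nabla_{F^a}F^b\subset F^{\,b+\min(a,0)}\qquad\text{for all }a,b.\tag{4.3}$$
For a Lorentzian null line, this says that the congruence is geodesic, non-expanding, non-shearing and non-twisting.

Below, when a property of a tensor holds *near* $z$, the neighbourhood may depend on the tensor.

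**Proposition 4.3.** *Let $\lambda\ne0$. Suppose that the intrinsic torsion and each $\nabla^jR$ have order at most $0$ near $z$. Let $\mathcal N$ be a finite set of natural tensors such that each $\nabla^jN$, for $N\in\mathcal N$ and $j\ge0$, has negative order near $z$. Then $g$ has the form (4.2) near $z$, and every member of $\mathcal N$ has negative degree.*

*Proof.* Relabel the frame so that the positive weights are $n_a=\lambda_a$, for $1\le a\le d$. Let $K=\operatorname{span}(e_1,\dots,e_d)$, so that $K^\perp=F^0$.

*The leaf space.* By (4.3), the filtration is parallel along $K^\perp$. Thus $K$ and $K^\perp$ are integrable, with totally geodesic leaves. Moreover,
$$[F^a,F^b]\subset F^{a+b}\qquad\text{for }a,b\le0.$$
The case $a=0$ shows that the $F^b$ with $b<0$ descend to the local leaf space $U$ of $K^\perp$. Choose a coframe on $U$ such that the annihilator of $F^b$ is spanned by the $\vartheta^a$ with $n_a>-b$, for each $b\le0$. The bracket relation gives (4.1).

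*Coordinates.* Take a transversal $\Sigma$ to $K$ through $z$, with coordinates $(u,x)$, where $u$ comes from $U$. Give the point $\exp_{(u,x)}(\sum v_ae_a)$ the coordinates $(u,x,v)$. Replace $e$ by the parallel transport of $e|_\Sigma$ along these geodesics. This does not change the filtration.

Let $S=R$ or $S\in\mathcal N$. For $m$ sufficiently large, every component $\nabla^mS(e_{a_1},\dots,e_{a_m},\dots)$ with $1\le a_s\le d$ has positive weight on $\lambda$. Shrink the neighbourhood so that the hypotheses on the first $m$ derivatives hold throughout it. Taylor's formula along the geodesics then terminates. It shows that a component of $S$ of weight $\alpha$ is polynomial in $v$, of degree at most $-\alpha\cdot\lambda$. The inequality is strict for $S\in\mathcal N$.

*The coframe.* Let $\theta^i$ be the dual coframe and $\omega^i{}_j$ the connection forms. Denote their pullbacks under $(u,x,v)\mapsto(u,x,\tau v)$ by a subscript $\tau$. Put $v_i=0$ when $\lambda_i\le0$. The structure equations give
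$$\partial_\tau\theta^i_\tau=dv_i+\sum_jv_j\,(\omega^i{}_j)_\tau,\qquad
\partial_\tau(\omega^i{}_j)_\tau=\sum_{k,l}R^i{}_{jkl}(u,x,\tau v)\,v_k\,\theta^l_\tau,\tag{4.4}$$
where $R^i{}_{jkl}=\theta^i(R(e_k,e_l)e_j)$.

For fixed $(u,x)$, consider the finite-dimensional space of collections of polynomial $1$-forms satisfying
$$\deg\theta^i\le\lambda_i,\qquad\deg\omega^i{}_j\le\lambda_i-\lambda_j .\tag{4.5}$$
The system (4.4) preserves this space, because $\deg R^i{}_{jkl}\le\lambda_i-\lambda_j-\lambda_k-\lambda_l$.

The initial values are pulled back from $\Sigma$, so they satisfy each non-negative bound in (4.5). If $\lambda_i<0$, then $\theta^i$ annihilates every $F^c$ with $c>\lambda_i$. If $\lambda_i<\lambda_j$, then by (4.3), $\omega^i{}_j$ annihilates every $F^c$ with $c>\lambda_i-\lambda_j$. So the negative bounds hold initially too.

Thus (4.5) holds at $\tau=1$. Consequently $g=\sum g(e_i,e_j)\theta^i\theta^j$ has degree at most $0$, and each $N\in\mathcal N$ has negative degree. ∎

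## 5. From one point to a neighbourhood

### 5.1. Generic points

Work in a chart carrying a null frame field $e^0$. Let $\mathcal R$ be the $\mathbb Q$-algebra generated by the coordinate components of $e^0$ and of its dual coframe, together with all their partial derivatives.

Call $z$ *generic* if every member of $\mathcal R$ that vanishes at $z$ vanishes near $z$. The algebra is countable, and the boundary of a zero set is nowhere dense. Generic points are therefore residual, and in particular dense.

**Lemma 5.1.** *Every null frame at a generic point $z$ extends to a smooth null frame field with the following property. If a coefficient $\Gamma_{ijk}$, or a component of a natural tensor with rational coefficients, vanishes at $z$, then it vanishes near $z$.*

*Proof.* We adapt the usual construction of coefficient fields in local algebra. Every non-zero germ from $\mathcal R$ is invertible at $z$. These germs therefore generate a field $\mathbb F$ of smooth germs, closed under differentiation. Evaluation at $z$ is injective on any such field.

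Given $c\in\mathbb R$, we can enlarge $\mathbb F$ to contain a germ with value $c$. If $c$ is transcendental over the field of values, adjoin the constant germ $c$. Otherwise, lift its minimal polynomial to $\mathbb F$, and adjoin the root given by the implicit function theorem. In both cases the result is a field closed under differentiation.

Do this successively for the entries of the matrix taking $e^0(z)$ to the given frame. By injectivity of evaluation, the resulting germs satisfy the equations of the orthogonal group. They define a null frame field, and all the functions in the statement belong to the enlarged field. ∎

**Lemma 5.2.** *At a generic point, $(L_0,\dots,L_{n_*})$ has rank $\rho(z)$, and $\rho$ is locally constant.*

*Proof.* This is Nomizu's argument [15]. For $-1\le k\le n_*$, the spaces $E_k=\bigcap_{0\le j\le k}\ker L_j$ form subbundles near $z$. By counting dimensions, $E_k=E_{k+1}$ for some $k<n_*$.

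For a section $\xi=(v,A)$, put $D_w\xi=\nabla_w\xi-(Aw,R(w,v))$. Equation (3.1) becomes
$$\nabla_w(L_j\xi)=(L_{j+1}\xi)(w,\dots)+L_jD_w\xi .$$
Thus $D$ preserves $E_k$. By induction, every $L_j$ vanishes on $E_k$. ∎

Where $\rho$ is locally constant, the Killing generators are exactly the pairs $(Z,\nabla Z)$ for local Killing fields $Z$, and these pairs are $D$-parallel [15].

Let $\rho(g)\le n_*$ denote the maximal rank of $(L_0,\dots,L_{n_*})$ on $M$.

### 5.2. Shortening a boost

The next lemma links intrinsic torsion with invariant theory.

**Lemma 5.3.** *Let $e$ be a frame field as in Lemma 5.1, and let $\varepsilon>0$. Suppose that the intrinsic torsion of $(e,\lambda)$ has order greater than $\varepsilon$ at $z$. Then there is a weighted frame $(e',\mu)$ at $z$, with $|\mu|<|\lambda|$, that has the following property for all tensor fields $S$ and all $b\in\mathbb R$.*

*If each $\nabla^mS$ has $(e,\lambda)$-order at most $b+m\varepsilon$ near $z$, then $S(z)$ has $(e',\mu)$-order at most $b$.*

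*Proof.* Choose $\Gamma_{ijk}(z)\ne0$ with
$$a=\lambda_j+\lambda_k>0,\qquad\nu=\lambda_i+a-\varepsilon>0,$$
taking $a$ as large as possible for this $i$. Then $\Gamma_{ij'k'}$ vanishes near $z$ whenever $\lambda_{j'}+\lambda_{k'}>a$. Fix an integer $l\ge4|\lambda|/a$, and then $\delta\in(0,a/2)$ with $(2l+1)\delta<\nu$. Put $c=a-\delta$.

For a null frame $f$, let $\|\cdot\|_f$ be the Euclidean norm making $f$ orthonormal, and let $f^t$ be the frame $(t^{-\lambda_j}f_j)_j$. All estimates below refer to $t\to0^+$.

*Step 1: a second frame.* Let $\gamma:[0,t^c]\to M$ be the integral curve of $e_i$ starting at $z$. Let $f$ be the parallel frame along $\gamma$ that equals $e$ at the endpoint $\gamma(t^c)$.

The transition matrix between $e^t$ and $f^t$, and its inverse, are $O(t^{-l\delta})$ along $\gamma$. To see this, expand parallel transport in iterated integrals. The connection matrix in the frame $e^t$ is $O(t^{-a})$, so the $m$-fold integral is $O(t^{-m\delta})$. The sum of the terms with $m\ge l$ is $O(t^{lc})$ before rescaling. It is therefore $O(t^{lc-2|\lambda|})=O(1)$ after rescaling.

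On the other hand, at $z$ we have $g(f_j,e_k)=t^c\,\Gamma_{ijk}(z)+O(t^{2c})$. Hence
$$g(f^t_j,e^t_k)=t^{-\delta}\big(\Gamma_{ijk}(z)+o(1)\big).\tag{5.1}$$

*Step 2: both frames give the same bound.* Let $S$ satisfy the hypothesis and have $s$ arguments. Clearly $\|S(z)\|_{e^t}=O(t^{-b})$. Put $A_m=\max_\gamma\|\nabla^mS\|_{f^t}$. Step 1 gives
$$A_m=O\big(t^{-b-m\varepsilon-(s+m)l\delta}\big),\qquad\|\dot\gamma\|_{f^t}=O(t^{\lambda_i-l\delta}).$$
Integrating from the endpoint, where $f=e$, we also obtain
$$A_m\le O(t^{-b-m\varepsilon})+O\big(t^{\varepsilon+\nu-(l+1)\delta}\big)A_{m+1}.$$
Apply this inequality $m$ times, and then use the first bound:
$$A_0\le O(t^{-b})+O\big(t^{-b+m(\nu-(2l+1)\delta)-sl\delta}\big).$$
For $m$ large, this proves $\|S(z)\|_{f^t}=O(t^{-b})$.

*Step 3: the midpoint.* The norms defined by null frames at $z$ form the Riemannian symmetric space of $G$, which has non-positive curvature. Its geodesics are represented by the frames $(\exp(\tau\mu_j)\tilde e_j)_j$, with $\tilde e$ a null frame, and we normalise their speed to be $|\mu|$. Along such a geodesic, $\|S(z)\|^2$ is a sum of exponentials in $\tau$ with non-negative coefficients, and so is convex.

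Let $o,P_t,Q_t$ be the norms defined by $e,e^t,f^t$ at $z$, and put $\tau=-\log t$. Then
$$d(o,P_t)=|\lambda|\tau,\qquad d(o,Q_t)=|\lambda|\tau+O(1),\qquad d(P_t,Q_t)\ge\delta\tau-O(1),$$
the last inequality coming from (5.1). The midpoint $B_t$ of $P_t$ and $Q_t$ therefore satisfies
$$d(o,B_t)^2\le\tfrac12d(o,P_t)^2+\tfrac12d(o,Q_t)^2-\tfrac14d(P_t,Q_t)^2\le\big(|\lambda|^2-\tfrac14\delta^2\big)\tau^2+O(\tau).$$

By the Cartan decomposition, $B_t$ is defined by a frame $(t^{-\mu_j(t)}e'_j(t))_j$, where $e'(t)$ is an $o$-orthonormal null frame and $|\mu(t)|\tau=d(o,B_t)$. Along some sequence $t\to0$, the pair $(e'(t),\mu(t))$ converges to a pair $(e',\mu)$ with $|\mu|<|\lambda|$. This choice does not involve $S$.

By Step 2 and convexity, the $B_t$-norm of $S(z)$ is $O(t^{-b})$. A component of weight $\alpha$ in the frame $e'(t)$ is thus $O(t^{\alpha\cdot\mu(t)-b})$. It vanishes in the limit whenever $\alpha\cdot\mu>b$. ∎

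### 5.3. The structure theorem

**Theorem 5.4.** *Suppose that there is an essential frame at a generic point $z$. Then $g$ is of weighted Kundt type on a neighbourhood of $z$, in such a way that every boost limit satisfies $\rho(\hat g)<\rho(z)$.*

*Proof.* Let $\mathcal N$ be the finite set of minors of size $\rho(z)$ formed from $L_0,\dots,L_{n_*}$. By Lemma 5.2, they do not all vanish at $z$. For $\varepsilon>0$, call a weighted frame at $z$ *$\varepsilon$-admissible* if it is aligned and
$$\operatorname{order}\nabla^jN\le-1+j\varepsilon\qquad(N\in\mathcal N,\ j\ge0).$$

By Lemma 3.3, an essential frame becomes $\varepsilon$-admissible when its weights are multiplied by a large constant. Indeed, alignment already gives the conditions with $j\varepsilon\ge1$.

There is an $\varepsilon$-admissible frame $(e^\varepsilon,\lambda^\varepsilon)$ for which $|\lambda^\varepsilon|$ is least. To obtain it, take a minimising sequence with convergent weights. Then apply Lemma 3.1 to the components that must vanish for the limiting weight. Since some $N(z)$ is non-zero, $|\lambda^\varepsilon|$ is bounded below by a positive constant independent of $\varepsilon$.

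Extend $e^\varepsilon$ by Lemma 5.1. The intrinsic torsion of $(e^\varepsilon,\lambda^\varepsilon)$ has order at most $\varepsilon$. Otherwise, apply Lemma 5.3 to all $\nabla^jR$ with $b=0$, and to all $\nabla^jN$ with $b=-1+j\varepsilon$. This would give a shorter $\varepsilon$-admissible frame.

Choose a sequence $\varepsilon\to0$ along which $\lambda^\varepsilon/|\lambda^\varepsilon|$ converges to a unit vector $\lambda$. For all sufficiently small $\varepsilon$ in this sequence, $(e^\varepsilon,\lambda)$ has three properties.

*It is aligned.* Each curvature component with $\alpha\cdot\lambda>0$ eventually vanishes at $e^\varepsilon$, so Lemma 3.1 applies.

*Its intrinsic torsion has order at most $0$.* If $\lambda_j+\lambda_k>0$ and $\lambda_i+\lambda_j+\lambda_k>0$, then the corresponding sums for $\lambda^\varepsilon$ eventually exceed $\varepsilon$. There are only finitely many such triples.

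*It is essential.* Suppose that it is removable, and put
$$\lambda'=\lambda^\varepsilon-\tfrac12|\lambda^\varepsilon|\lambda.$$
For small $\varepsilon$ we have $|\lambda'|<|\lambda^\varepsilon|$, and $\beta\cdot\lambda'\ge\varepsilon$ for every $\beta\in\mathcal B$ with $\beta\cdot\lambda>0$. For a natural tensor $S$ and $\alpha\in\operatorname{supp}S$, Lemma 3.4 gives
$$\alpha\cdot\lambda'\le\alpha_0\cdot\lambda^\varepsilon-m\varepsilon,\qquad\alpha_0\in\operatorname{supp}\nabla^iS,\quad i\le m .$$
The right side is at most $0$ for $S=\nabla^jR$, and at most $-1+j\varepsilon$ for $S=\nabla^jN$. So $(e^\varepsilon,\lambda')$ is $\varepsilon$-admissible, contradicting minimality.

Fix such an $\varepsilon$. By Lemmas 3.3 and 5.1, the hypotheses of Proposition 4.3 hold for $(e^\varepsilon,\lambda)$ and $\mathcal N$. Hence $g$ is of weighted Kundt type near $z$. By Proposition 4.2(2), the minors in $\mathcal N$ vanish identically for every boost limit. This says that $\rho(\hat g)<\rho(z)$. ∎

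**Remark 5.5.** If $g$, the chart and $e^0$ are real-analytic, then so are the frame fields of Lemma 5.1. The coordinates in (4.2) and the boost limits may then be taken analytic as well.

## 6. Metrics with vanishing invariants

**Definition 6.1.** Flat metrics have *height* $0$. For $h\ge1$, a metric has *height at most $h$* if a dense open set is covered by open sets on each of which the metric is either flat, or of weighted Kundt type with all boost limits of height at most $h-1$.

**Theorem 6.2.** *Let $g$ be a smooth metric of dimension $n$ and arbitrary signature. Then the following conditions are equivalent:*

1. *all scalar invariants of $g$ vanish;*
2. *$g$ has finite height;*
3. *$g$ has height at most $n(n+1)/2$.*

*Proof.* Clearly (3) implies (2). Proposition 4.2(1), induction on the height and continuity show that (2) implies (1).

We prove by induction on $h$ that a VSI metric with $\rho(g)\le h$ has height at most $h$. If $\rho(g)=0$, then $R$ is invariant under $\mathfrak{so}(V)$ at each point. Since the scalar curvature vanishes, $R=0$.

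Let $h\ge1$, and let $z$ be generic. If $R(z)=0$, then $g$ is flat near $z$. Otherwise, apply Corollary 3.6 with $N=R$ and $g'$ flat. It provides an essential frame at $z$. By Theorem 5.4, $g$ is of weighted Kundt type near $z$, and all its boost limits satisfy $\rho(\hat g)\le h-1$. They are VSI by Proposition 4.2(1), so they have height at most $h-1$. Since generic points are dense, the induction is complete. ∎

**Remark 6.3.** In particular, near the points of a dense open subset of $\{R\neq0\}$, a VSI metric has a non-zero totally null distribution $K$ that is parallel along $K^\perp$. In signature $(2,2)$, this is the Kundt condition when $K$ has rank one. When $K$ has rank two, (4.3) gives $\Gamma_{i12}=0$ for all $i$, so $K$ is parallel. We recover the alternative found in [10].

**Example 6.4 (A VSI metric over a contact manifold).** On $\mathbb R^6$, let
$$\vartheta^1=du^1,\qquad\vartheta^2=du^2,\qquad\vartheta^3=du^3+\tfrac12(u^2du^1-u^1du^2).$$
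Put $\eta=v_2^2\,\vartheta^1-v_1^2\,\vartheta^2$ and $P=v_1^3-v_2^3$, and define
$$g=2\vartheta^adv_a+H,\qquad H=2\vartheta^3\eta+P\,(\vartheta^3)^2 .$$
*This metric is VSI, but on no open set does it have the form (4.2) with $\vartheta^a=du^a$, for any choice of coordinates and weights.*

*Proof.* With weights $(1,1,2)$, the tensor $H$ has degree $-1$. Every boost limit is therefore isometric to $2\vartheta^adv_a$. This metric is flat, since it equals $2du^adp_a$ for
$$p_1=v_1+\tfrac12u^2v_3,\qquad p_2=v_2-\tfrac12u^1v_3,\qquad p_3=v_3.$$
Thus $g$ is VSI.

The distribution $K=\operatorname{span}(\partial_{v_a})$ is parallel. The field $k=\partial_{v_3}$ is Killing, with $g(k,\cdot)=\vartheta^3$. In the coordinates $(u,p)$ we have $\nabla_{\partial_{p_a}}\partial_{p_b}=0$ and $\nabla_{\partial_{p_c}}\partial_{u^a}=\frac12\sum_b(\partial_{p_c}H_{ab})\partial_{p_b}$. For vectors $w,w',w''\in K$, it follows that
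$$R(w,X,w',Y)=\tfrac12(\partial_w\partial_{w'}H)(X,Y),$$
$$\nabla R(w'',w,X,w',X)=\tfrac12(\partial_w\partial_{w'}\partial_{w''}P)\,\vartheta^3(X)^2 .$$
The first expression vanishes when $X,Y\in k^\perp$. Differentiating this identity and using $\nabla\vartheta^3=\frac12d\vartheta^3$ gives
$$\nabla R(X,w,Y,w',Y)=\tfrac12\,d\vartheta^3(X,Y)\,(\partial_w\partial_{w'}\eta)(Y),\qquad X,Y\in k^\perp .$$

Suppose that $g$ had the form (4.2) with an exact coframe. The coordinate vector fields would span a non-trivial filtration $F'$ with integrable members. This filtration is aligned, because the pullbacks of all $\nabla^jR$ converge in Proposition 4.2.

By (F1), at each point $F'$ is defined by a weighted frame $(e,(m_1,m_2,m_3))$ with $e_3\in\mathbb Rk$ and $e_1,e_2\in K$. We may assume $m_1\ge m_2$. Write $\eta_{bc;a}=(\partial_{e_b}\partial_{e_c}\eta)(e_{-a})$ for $a,b,c\in\{1,2\}$. Since $d\vartheta^3(e_{-1},e_{-2})\ne0$, the curvature formulae give
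$$\eta_{bc;a}\ne0\ \Longrightarrow\ m_b+m_c-m_a\le\min(m_3,\,m_1+m_2),$$
$$\partial_{e_a}\partial_{e_b}\partial_{e_c}P\ne0\ \Longrightarrow\ m_a+m_b+m_c\le2m_3 .$$

Regard $P$ and $Q=v_1^3+v_2^3$ as cubics on $K/\mathbb Rk$. The cubic $Q$ is obtained by evaluating $\eta$ on the vector with $(\vartheta^1,\vartheta^2)=(v_2,-v_1)$. Hence, up to a non-zero factor,
$$Q(se_1+te_2)=-\eta_{11;2}\,s^3+(\eta_{11;1}-2\eta_{12;2})\,s^2t+\cdots .$$
We now use the roots of these cubics.

- Since $Q$ has no double root, one of the displayed coefficients is non-zero. Thus $m_1\le m_1+m_2$, so $m_2\ge0$.
- Since $P$ has no double root, $2m_1+m_2\le2m_3$.
- Since $P$ and $Q$ have no common root, either $3m_1\le2m_3$ or $2m_1-m_2\le m_3$.

If $m_3\le m_1$, the first two inequalities give $m_2=0$ and $m_3=m_1$. The third then makes all the weights zero, which is excluded. Therefore $m_3>m_1\ge m_2\ge0$, and $k^\perp=\ker\vartheta^3$ is a member of $F'$. But $\vartheta^3\wedge d\vartheta^3\ne0$, contradicting integrability. ∎

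## 7. Generalisation to non-vanishing invariants

Flatness may be replaced by any natural equation, such as the Einstein condition or $\nabla R=0$.

**Theorem 7.1.** *Let $N$ be a natural tensor and $g$ a smooth metric. Suppose that, at each point, $g$ has the same scalar invariants as some $n$-dimensional solution of $N=0$ has at some point. Then $g$ is locally of weighted Kundt type on a dense open subset of $\{N\ne0\}$.*

*Proof.* Apply Corollary 3.6 and Theorem 5.4 at the generic points where $N\ne0$. ∎

Scalar invariants cannot always distinguish different real forms of one holomorphic metric; see [9] for an example. We therefore call two real-analytic metrics *analytic continuations* of each other if their complexifications are joined by a finite chain of connected holomorphic Riemannian manifolds, in which consecutive members have isometric open subsets.

**Lemma 7.2.** *Let $g$ and $g'$ be analytic metrics of dimension $n$ with the same scalar invariants at generic points $z$ and $z'$. If neither point has an essential frame, then $g'$ is an analytic continuation of $g$.*

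*Proof.* Take the frame of Proposition 3.5 at $z$, with normal coordinates $y$. Let $g_t$ be the pullback of $g$ by $y^i\mapsto t^{-\lambda_i}y^i$. The Taylor coefficients of $g$ are natural tensors, so this pullback multiplies them by non-negative integer powers of $t$. Thus $g_t$ is jointly analytic in $(t,y)$, for $|t|<1$ and $y$ in a fixed ball. The curvature sequence of $g_0$ at the origin is $\operatorname{gr}T$.

The field $Y=\sum\lambda_iy^i\partial_{y^i}$ satisfies $t\,\partial_tg_t=-\mathcal L_Yg_t$, and it is Killing for $g_0$. Since the frame is removable, $g$ has a Killing field with generator $(0,\hat\lambda)+\xi_+$. Its pullback $Z_t$ is Killing for $g_t$, and its generator is a polynomial in $t$ with constant term $(0,\hat\lambda)$.

Transport by the connection $D$ along rays extends $Z_t$ to the fixed ball, analytically in $t$, with $Z_0=Y$. Hence $W_t=(Z_t-Y)/t$ is analytic at $t=0$, and
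$$\partial_tg_t=\mathcal L_{W_t}g_t .$$
As in Moser's argument, the flow of $-W_t$ pulls $g_t$ back to $g_0$. So a neighbourhood of $z$ is isometric to an open part of $g_0$.

Construct $g'_0$ in the same way. By (F3), the truncated curvature sequences of $g_0$ and $g_0'$ at the origin are conjugate under $\mathrm O(n,\mathbb C)$ for every large $k$. The conjugating elements form a decreasing sequence of non-empty algebraic sets, so one element works for all $k$. The complexified germs of $g_0$ and $g_0'$ are therefore isometric. ∎

**Theorem 7.3.** *Let $g$ and $g'$ be real-analytic metrics, of arbitrary signatures, on a connected manifold. Suppose that their scalar invariants agree as functions. Then either $g'$ is an analytic continuation of $g$, or each has an analytic continuation of weighted Kundt type.*

*Proof.* By symmetry, we may suppose that $g$ has no continuation of weighted Kundt type. Work in a connected analytic chart $M$, with analytic null frames. By Theorem 5.4 and Remark 5.5, no generic point of $g$ has an essential frame.

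We construct connected analytic manifolds $(M_i,g^{(i)})$ and analytic maps $\pi_i:M_i\to M$ with two properties. First, $I[g^{(i)}]=I[g]\circ\pi_i$ for every scalar invariant $I$. Second, the image of $\pi_i$ contains a generic point of $g$. Start with $g^{(0)}=g'$ and $\pi_0=\mathrm{id}$.

The non-generic points of $g$ form a countable union of analytic subsets. By the second property, the inverse image of each is a proper analytic subset of $M_i$. We can therefore choose a generic point $z_i$ of $g^{(i)}$ such that $\pi_i(z_i)$ is generic for $g$.

If $z_i$ has an essential frame, apply Theorem 5.4 and write $z_i=(u_0,x_0,v^0)$. Let $g^{(i+1)}$ be the boost limit at $u_0$, restricted to a small connected neighbourhood of $(0,x_0,0)$. Put
$$\pi_{i+1}(u,x,v)=\pi_i(u_0,x,v^0).$$
Both properties persist, by Proposition 4.2(1), and $\rho(g^{(i+1)})<\rho(g^{(i)})$.

The process must stop at a point $z_h$ with no essential frame. By Lemma 7.2, $g^{(h)}$ is an analytic continuation of $g$. If $h\ge1$, it is of weighted Kundt type, contrary to our assumption. Hence $h=0$, and $g'$ is an analytic continuation of $g$. ∎

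## References

[1] M. Aadne, L. Wylleman, *Progress on the Kundt conjecture*, arXiv:2202.00608.

[2] A. Bellaïche, *The tangent space in sub-Riemannian geometry*, in Sub-Riemannian Geometry, Progr. Math. 144, Birkhäuser, 1996.

[3] D. Birkes, *Orbits of linear algebraic groups*, Ann. of Math. 93 (1971).

[4] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[5] A. Coley, S. Hervik, G. Papadopoulos, N. Pelavas, *Kundt spacetimes*, arXiv:0901.0394.

[6] A. Coley, S. Hervik, N. Pelavas, *Spacetimes characterized by their scalar curvature invariants*, arXiv:0901.0791.

[7] A. Coley, R. Milson, V. Pravda, A. Pravdová, *Vanishing scalar invariant spacetimes in higher dimensions*, Class. Quantum Grav. 21 (2004).

[8] A. Fino, T. Leistner, A. Taghavi-Chabert, *Almost Robinson geometries*, arXiv preprint, 2021.

[9] S. Hervik, *A spacetime not characterised by its invariants is of aligned type II*, arXiv:1109.2551.

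[10] S. Hervik, *Pseudo-Riemannian VSI spaces II*, arXiv:1504.01616.

[11] S. Hervik, A. Coley, *Pseudo-Riemannian VSI spaces*, arXiv:1008.2838.

[12] S. Hervik, A. Haarr, K. Yamamoto, *$\mathcal I$-degenerate pseudo-Riemannian metrics*, arXiv:1410.4347.

[13] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[14] G. Kempf, L. Ness, *The length of vectors in representation spaces*, in Algebraic Geometry, Lecture Notes in Math. 732, Springer, 1979.

[15] K. Nomizu, *On local and global existence of Killing vector fields*, Ann. of Math. 72 (1960).

[16] V. Pravda, A. Pravdová, A. Coley, R. Milson, *All spacetimes with vanishing curvature invariants*, Class. Quantum Grav. 19 (2002).

[17] C. Procesi, *Lie Groups: An Approach through Invariants and Representations*, Springer, 2007.

[18] R. W. Richardson, P. J. Slodowy, *Minimum vectors for real reductive algebraic groups*, J. London Math. Soc. 42 (1990).
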